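\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathptmx,microtype,hyperref}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\P}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Gnp}{\G_{n,p}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Bin}{{\rm Bin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{{\bf 1}}

\begin{document}

\title[Size and complexity of minimal contagious sets]
{The size and complexity of minimal contagious sets in the random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the smallest sets that infect all of the Erd\H{o}s--R\'enyi graph
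under $r$-neighbor bootstrap percolation. For fixed $r$, Angel and Kolesnik
bounded their size from below using large deviations, and raised the question
of finding such sets. We determine the minimal size asymptotically for growing
thresholds, from $r\gg\log\log(np)$ up to and beyond the majority rule, apart
from one boundary range. For the majority rule we also find the second order
term, which has order $n(np)^{-1/3}$. Nearly minimal sets can be found in
polynomial time when $r$ is much smaller or much larger than $\log(np/r)$. In
between, we show that finding them in $\G_{n,1/2}$ would solve the planted clique
problem on $N$ vertices in time $N^{o(\log N)}$. The same reduction applies to
Karp's problem on cliques in the random graph. We also disprove two conjectures
of Guggiola and Semerjian on random regular graphs.
\end{abstract}

\maketitle

\section{Introduction}\label{S_intro}

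Bootstrap percolation began as a model for dilute magnets \cite{CLR79}. It is
now a standard example of metastability, see e.g.\ \cite{AL88,H03}, and a standard
model for the spread of influence in a network \cite{KKT15}.

The dynamics are as follows. A set $S$ of vertices of a graph $G$, called
{\it seeds}, is infected at the outset. From then on, any vertex with $r$ or more
infected neighbors becomes infected, and stays so. If this reaches every vertex,
$S$ is {\it contagious}. We write $m(G,r)$ for the minimal size of a contagious
set. Our subject is $m(\Gnp,r)$, where $\Gnp$ is the Erd\H{o}s--R\'enyi graph.
Throughout,
\[
p\le1/2,\qquad d=np,\qquad \tau=r/p.
\]
Thus a typical vertex has about $r$ neighbors in a set of size $\tau$.

For fixed $r\ge2$, Janson et al.\ \cite{JLTV12} showed that seeds chosen without
looking at the graph take off once there are about $(1-1/r)\vartheta_0$ of them,
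where $\vartheta_0=[(r-1)!/(np^r)]^{1/(r-1)}$. Well chosen seeds do better by a
logarithmic factor. The order of magnitude below is due to Feige et al.\
\cite{FKR17}, and the constant in the lower bound to Angel and Kolesnik
\cite{AK21} (see also \cite{AK18}).

\begin{thm}[\cite{FKR17,AK21}]\label{T_old}
Fix $r\ge2$, and let $1\ll d\ll(n\log\log n/\log^2n)^{1-1/r}$. With high
probability,
\[
(1-o(1))\frac{(r-1)^2}{r}\frac{\vartheta_0}{\log(n/\vartheta_0)}
\le m(\Gnp,r)\le O\Big(\frac{\vartheta_0}{\log(n/\vartheta_0)}\Big).
\]
\end{thm}

The lower bound is a union bound over a large deviation estimate. Two questions
arise in \cite{AK21}: do sets of the size predicted in this way exist, and can they
be found? We address both when $r$ grows with $n$. This is the relevant case
when vertices of large degree respond to a proportion of their neighbors.
Suppose first that
\begin{equation}\label{E_range}
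\log\log d\ll r\ll d.
\end{equation}

\begin{defn}
For $r\le t\le\tau$, let
\[
J(t)=r\log\frac{r}{tp}+(t-r)\log\frac{t-r}{t(1-p)}
\]
be the Chernoff exponent of the event $\Bin(t,p)\ge r$. Let $\vartheta$ be the least
real $t\ge r$ with $J(t)\le\log(n/t)$, and put $\Lambda=\log(n/\vartheta)$. Let $m_*$ be
the least $a\in[r,\vartheta]$ such that
\begin{equation}\label{E_mstar}
\int_a^\vartheta J(t)\,dt\le\vartheta\Lambda.
\end{equation}
\end{defn}

Under \eqref{E_range} we have $\Lambda\sim\log(d/r)$. The behavior of the model depends
on the ratio $r/\Lambda$.

\begin{thm}\label{T_size}
Assume \eqref{E_range}, and that either $\vartheta\gg\log n$ or $r=\Omega(\log n)$. Then,
with high probability,
\[
m(\Gnp,r)=(1+o(1))m_*.
\]
If moreover $r\ll\Lambda$ then, for each $\eps>0$, a polynomial time algorithm finds a
contagious set of size at most $(1+\eps)m_*$ with high probability.
\end{thm}

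When $r\ll\Lambda$ we have $m_*\sim r\vartheta/\Lambda$, in agreement with the lower bound in
Theorem~\ref{T_old}. When $p\to0$ and $\Lambda/r\to\ell\in(0,\infty)$, we have
$m_*\sim\alpha\tau$, where $0<\alpha<\beta<1$ solve
\[
\beta-1-\log\beta=\ell,\qquad \alpha^2/2-\alpha\log\alpha=\beta-\beta^2/2.
\]
When $r\gg\Lambda$ we have $m_*\sim\tau$, and the benefit of choosing the seeds lies in the
second order term. We find this term too, and here $r$ may be proportional to $d$.
For $0<\rho<1$ and a standard Gaussian $Z$, let $\kappa(\rho)=\E(Z\mid Z>z)$, where
$\P(Z>z)=\rho$.

\begin{thm}\label{T_large}
Suppose that $\rho=r/d$ is at most a constant less than $1$, and that
$r\gg\log(e/\rho)$. Put
\[
g=\tau\,[3(1-p)\kappa(\rho)^2/r]^{1/3}.
\]
Then, with high probability,
\[
m(\Gnp,r)=\tau-(1+o(1))g.
\]
For each $\eps>0$, a polynomial time algorithm finds a contagious set of size at
most $\tau-(1-\eps)g$ with high probability.
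\end{thm}

For $r=\Theta(\Lambda)$ our proof of Theorem~\ref{T_size} is not constructive, and the
next result gives a reason. In the {\it planted clique problem} \cite{J92}, a
clique is added on $K$ random vertices of $\G_{N,1/2}$. An algorithm {\it solves}
the problem if it finds a clique of size $K$ with high probability. This can be
done in polynomial time if $K=\Omega(\sqrt N)$ \cite{AKS98}. For
$\log N\ll K\le N^{1/2-\eps}$, the known algorithms take time $N^{\Theta(\log N)}$.
All algorithms below may be randomized.

\begin{thm}\label{T_hard}
Fix $c\ge12$ and $\delta\ge0$, and let $r=\lceil c\log n\rceil$. Suppose that an algorithm
runs in time $n^{o(\log n)}$ and, with probability at least $2/3$, finds a
contagious set in $\G_{n,1/2}$ of size at most $(1+\delta+o(1))\,m(\G_{n,1/2},r)$. Then,
for any $K\gg\log N$, the planted clique problem can be solved in time
\[
N^{(2c^2\delta+o(1))\log N}.
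\]
\end{thm}

The strongish planted clique hypothesis of Manurangsi et al.\ \cite{MRS21}
asserts that, for some $\gamma\in(0,1/2)$, a planted clique of size $N^\gamma$ cannot even be
detected in time $N^{o(\log N)}$. Under this hypothesis, contagious sets of size
$(1+o(1))m_*$ exist in the setting of Theorem~\ref{T_hard}, but cannot be found in
polynomial time.

We expect the same obstruction when $r=\Theta(\Lambda)$ and $p\to0$, but we do not prove
it. Note also that Theorem~\ref{T_size} does not cover $r=O(\log\log d)$, nor the
boundary range where $r\ll\log n$ and $\vartheta=O(\log n)$.

\subsection{Heuristics}\label{S_heuristics}
A set of size $t$ infects about $ne^{-J(t)}$ further vertices, so the infection
sustains itself beyond $t=\vartheta$. As in \cite{AK21}, the cheapest way to get there
is to barely survive at every step. The expected number of sets of size $\vartheta$
which are infected by $a$ of their own vertices is then roughly
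\[
\exp\Big(\vartheta\Lambda-\int_a^\vartheta J(t)\,dt\Big),
\]
and this explains \eqref{E_mstar}.

To attain $m_*$, nearly all of the available entropy, which is $\Lambda$ per vertex,
must be spent on edges. An algorithm that picks vertices in turn wastes the entropy
of its early choices, since they have little to connect to. If $r\ll\Lambda$, edges are so
costly that this waste is confined to $o(m_*)$ vertices.

If $r\gg\Lambda$, only the first $g\ll\tau$ infections $w_1,\ldots,w_g$ need help, and we can
afford to pick these vertices blindly. With $\tau-g$ seeds, $w_i$ needs $pgy_i$ more
neighbors among the seeds than usual, where $y_i=1-i/g$. Give each other vertex $v$
the score $\sum_iy_i(\1_{v\sim w_i}-p)$, and take the highest scorers as seeds. (This is
Hebb's rule for the perceptron.) Scores are nearly Gaussian, with variance
$p(1-p)g/3$. Equating the total score of the seeds with the required amount
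$pg\sum_i y_i^2$ gives
\begin{equation}\label{E_g}
\tau\kappa(\rho)\sqrt{p(1-p)g/3}=pg^2/3,
\end{equation}
which is the definition of $g$.

In Theorem~\ref{T_hard}, the expected number of nearly optimal patterns is only
$n^{o(\log n)}$. If we hide one more in the graph, an algorithm cannot tell it from
the others, and so returns it with probability $n^{-o(\log n)}$. We will see that a
planted clique can be turned into such a pattern without knowing where it is.

\subsection{Motivation}
Computing $m(G,r)$ is the target set selection problem of viral marketing. It is
hard to approximate on specially constructed graphs \cite{C09,CNW16}, but this
says nothing about typical ones. For optimization problems with random input and no
planted solution, evidence of hardness has mostly concerned restricted classes of
algorithms, see the survey \cite{G21}. (An exception is \cite{VV25}, which reduces
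lattice problems to perceptrons and number partitioning.) Theorem~\ref{T_hard}
applies to all algorithms, and its input is a uniformly random graph.

The change of measure in its proof goes back to Juels and Peinado \cite{JP00}, who
used it in the opposite direction, to show that small planted cliques are as hard to
find as natural ones. Padding a planted instance with random vertices is a device
from the work of Hirahara and Shimizu \cite{HS23,HS24} on hardness amplification.
In the proof of Theorem~\ref{T_size}, the idea of growing the infection in stages
is from \cite{FKR17}, and that of combining a rough second moment bound with
concentration is due to Frieze \cite{F90}.

\subsection{Applications}
Under the {\it majority rule,} a vertex is infected once at least half of its
neighbors are. Contagious sets are then called irreversible dynamic monopolies, see
\cite{P02}. Above the connectivity threshold, the critical number of random seeds
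is $n/2-\Theta(n\sqrt{(\log d)/d})$, by Holmgren et al.\ \cite{HJK17}. For optimal
seeds the exponent changes.

\begin{corollary}\label{C_maj}
If $d\to\infty$ then, with high probability, the smallest contagious set for the
majority rule on $\Gnp$ has size
\[
\frac n2-(1+o(1))\,n\Big(\frac{3(1-p)}{2\pi d}\Big)^{1/3}.
\]
\end{corollary}

The largest clique in $\G_{n,1/2}$ has size about $2\log_2n$, and Karp \cite{K76}
asked whether one of size $(1+\eps)\log_2n$ can be found in polynomial time. Our
reduction (Theorem~\ref{T_red} below) has the following consequence, which we have
not seen stated elsewhere.

\begin{corollary}\label{C_karp}
Let $K\gg\log N$ and $1<\alpha<2$. If a polynomial time algorithm finds a clique of size
$\alpha\log_2n$ in $\G_{n,1/2}$ with probability at least $2/3$, then the planted clique
problem can be solved in time $N^{(\alpha(2-\alpha)/2+o(1))\log_2N}$. If it finds a maximum
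clique with that probability, then the planted clique problem can be solved in
polynomial time.
\end{corollary}

Finally, we record a short observation about bounded degrees. Counting edges shows
that $m(G,r)\ge(1-\Delta/(2r))n$ for any $\Delta$-regular graph. Based on the cavity method,
Guggiola and Semerjian \cite{GS15} conjectured that random regular graphs attain
this bound asymptotically for $(\Delta,r)=(5,3)$ and $(6,4)$, where it equals $n/6$ and
$n/4$. Both conjectures are false.

\begin{prop}\label{P_reg}
Fix $1\le r\le\Delta-2$. For some $\eta>0$, the random $\Delta$-regular graph $G$ on $n$ vertices
satisfies $m(G,r)\ge(1-\Delta/(2r)+\eta)n$ with high probability.
\end{prop}

These three statements are proved in Appendix~\ref{A_app}.

\section{Proof of Theorem~\ref{T_size}}\label{S_size}

Put $f=(J-\Lambda)_+$ on $[r,\tau]$, and $f=0$ to the right of $\tau$. Then \eqref{E_mstar}
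is equivalent to $\int_a^\vartheta f\le a\Lambda$, and so
\begin{equation}\label{E_f}
\int_{m_*}^\vartheta f(t)\,dt\le m_*\Lambda,\qquad\text{with equality if } m_*>r.
\end{equation}
We use two routine lemmas, which are proved in Appendices~\ref{A_J} and
\ref{A_closed}. In what follows $\eps>0$ is small and fixed. Implied constants may
depend on $\eps$, except in terms $O(\eps)$.

\begin{lem}\label{L_J}
Assume \eqref{E_range}.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\Lambda\sim\log(d/r)$ and $\log(\tau/\vartheta)\le\Lambda/r+1$. If $\vartheta>r$, then
$J(\vartheta)=\Lambda$ and $\log(\tau/\vartheta)\ge\Lambda/r$.
\item $J$ is decreasing, and $f(t)\le r\log(e\vartheta/t)$ on $[r,\vartheta]$.
\item If $r=O(\Lambda)$ then $m_*\Lambda=\Omega(r\vartheta)$. If $r\gg\Lambda$ then $m_*\sim\tau$.
\item If $r\ll\Lambda\ll\vartheta$, then $f(t)\sim r\log(\vartheta/t)$ uniformly for
$\eps r\vartheta/\Lambda\le t<\vartheta$, and $m_*\sim r\vartheta/\Lambda$.
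\item $\P(\Bin(t,p)=r)\ge e^{-J(t)}/(3\sqrt r)$ for integers $t\in[r,\tau]$.
\end{enumerate}
\end{lem}

In particular, \eqref{E_range} gives $\Lambda\to\infty$ and $r\gg\log\Lambda$.

\begin{lem}\label{L_closed}
Let $d\to\infty$. In each of the following cases, with high probability every set of at
least $t_*$ seeds infects all but fewer than $n/d^4$ vertices.
\begin{enumerate}[label={\rm(\alph*)}]
\item $r/d$ has a limit in $(0,1)$, and $t_*=\tau+nd^{-2/5}$.
\item $r/d\to0$, and $t_*=\tau$.
\item \eqref{E_range} holds, $r=O(\Lambda)$, and $t_*=(1+\eps)\vartheta$.
\end{enumerate}
\end{lem}

Passing to subsequences, we may assume that $r/\Lambda$ has a limit in $[0,\infty]$. If
$r\gg\Lambda$, the theorem follows from Lemma~\ref{L_J}(iii) and Theorem~\ref{T_large},
which is proved independently. So let $r=O(\Lambda)$. By Lemma~\ref{L_J}(i) and (iii),
$n/d^4=o(m_*)$. Vertices that remain healthy can be added as seeds. Hence, for the
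upper bound, it suffices to infect $(1+\eps)\vartheta$ vertices using $(1+O(\eps))m_*$ seeds.
Put $k=\lfloor\vartheta\rfloor$.

\subsection{Lower bound}

\begin{lem}\label{L_first}
Suppose that $\vartheta>r$ and $r\le a\le k$. Let $\mu_a$ be the expected number of sets of
$k$ vertices in $\Gnp$ that induce a graph with a contagious set of size $a$. Then
\[
\log\mu_a\le a\Lambda-\int_a^\vartheta f(t)\,dt+o(r\vartheta).
\]
\end{lem}

\begin{proof}
Fix a large $M$, and integers $a=t_0\le\cdots\le t_M=k$ with gaps
$b_i=t_i-t_{i-1}$ at most $h=k/M+1$. Given a set as in the statement, list its
vertices in order of infection, seeds first, and cut the list at the $t_i$. There are at
most $\binom nk(M+1)^k=e^{k\Lambda+o(r\vartheta)}$ choices for the resulting sequence of
unordered blocks. For $1\le i\le M$, consider the pairs that join block $i$ to itself or
to an earlier block. There are at most $b_it_i$ of these, and at least $b_ir$ of them are
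edges. By independence and Chernoff's bound, this has probability at most
\[
\exp\Big(-\sum_ib_iJ(t_i)\Big)=\exp\Big(-(k-a)\Lambda-\sum_ib_if(t_i)\Big).
\]
By Lemma~\ref{L_J}(ii),
\[
\sum_ib_if(t_i)\ge\int_{a+h}^\infty f\ge\int_a^\vartheta f-rh\log(e^2\vartheta/h).
\]
The last term is $O(r\vartheta(\log M)/M)$, and $M$ is arbitrary.
\end{proof}

Let $a=\lfloor(1-\eps)m_*\rfloor$. If $a<r$, no set of size $a$ is contagious. Otherwise
$m_*>r$, and \eqref{E_f} gives $\log\mu_a\le-\eps m_*\Lambda+o(r\vartheta)$. This tends to $-\infty$ by
Lemma~\ref{L_J}(iii). If $\Gnp$ has a contagious set of size $a$, then the first $k$
vertices to be infected form a set counted by $\mu_a$. Hence $m(\Gnp,r)>a$ with high
probability.

\subsection{Upper bound for $r=\Theta(\Lambda)$}
By Lemma~\ref{L_J}, in this case $m_*$, $\vartheta$ and $\tau$ have the same order. Let
$a=\lceil(1+\eps)m_*\rceil$. If $a\ge k$, we take any $\lceil(1+\eps)\vartheta\rceil$ seeds. So assume
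that $a<k$.

Let $\Q$ be the law of the random graph $H$ on $[k]$ in which pairs $i<j$ are edges
independently, with probability $p$ if $j\le a$ and $r/j$ if $j>a$. In the latter case
\begin{equation}\label{E_q}
p\le r/j\le\min\{O(p),1/(1+\eps)\}.
\end{equation}
For $U\subset[k]$, let $L_U(H)$ be the likelihood ratio of $\Q$ to $\G_{k,p}$ on the pairs
inside $U$. The key point is that no $U$ costs more than its own entropy. A pair $i<j$
with $j>a$ contributes $J(j)/j$ to $\E_\Q\log L_U$, and this decreases in $j$. Suppose
that $U$ has $s$ elements in $[a]$ and $w$ others. Since $(s+i)/(a+i)$ is non-decreasing
in $i$, we find by \eqref{E_f} that
\[
\E_\Q\log L_U\le\sum_{i=1}^w\frac{s+i}{a+i}J(a+i)
\le\frac{s+w}{a+w}(w+m_*)\Lambda\le(1-2\eta)\Lambda|U|,
\]
for some constant $\eta>0$. The last step uses $a-m_*\ge\eps m_*=\Omega(k)$.

Write $\deg^-(j)$ for the number of neighbors $i<j$ of $j$ in $H$. Fix $C$ such that all
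expected degrees under $\Q$ are at most $Cr$. Call $H$ {\it good} if
\begin{gather}
\log L_U(H)\le(1-\eta)\Lambda|U|+k/\sqrt r\quad\text{for all }U\subset[k],\label{E_good1}\\
\sum_{j>a}(r-\deg^-(j))_++\sum_j(\deg(j)-Cr)_+\le kr^{3/4}.\label{E_good2}
\end{gather}
By \eqref{E_q}, $\log L_U$ is a sum of independent bounded terms, with total variance
$O(p|U|^2)=O(r|U|)$. Hence, by Bernstein's inequality, for some constant $b>0$ the
$\Q$-probability that \eqref{E_good1} fails is at most
\[
\sum_Ue^{-b(r|U|+k/\sqrt r)}=(1+e^{-br})^ke^{-bk/\sqrt r}=o(1).
\]
The left side of \eqref{E_good2} has mean $O(k\sqrt r)$. Therefore
$\Q(H\text{ is good})\to1$.

Take disjoint sets $V_1,\ldots,V_k\subset[n]$ of size $\nu=\lfloor n/(2k)\rfloor=e^{\Lambda-O(1)}$. For
$\phi\in V_1\times\cdots\times V_k$, let $G_\phi$ be the graph on $[k]$ that $\Gnp$ induces through
$\phi$. Put
\[
Y=\nu^{-k}\sum_\phi L_{[k]}(G_\phi)\1_{G_\phi\text{ is good}},
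\]
so that $\E Y\to1$. Suppose that $\phi$ and $\phi'$ agree exactly on $U$. Given $G_\phi$, the
mean of $L_{[k]}(G_{\phi'})$ is $L_U(G_\phi)$. By \eqref{E_good1}, it follows that
\[
\E Y^2\le\sum_U\nu^{-|U|}e^{(1-\eta)\Lambda|U|+k/\sqrt r}=e^{o(k)}.
\]
Hence the event ${\mathcal E}$ that some $G_\phi$ is good has probability at least $e^{-\zeta k}$,
where $\zeta\to0$. We may assume that $\zeta\ge k^{-1/2}$.

Next, we use Talagrand's inequality \cite{T95} in the following form. Let ${\mathcal E}$
and ${\mathcal E}'$ be events in a product space. Suppose that every $x\in{\mathcal E}$ has $k$
coordinates such that each $x'\in{\mathcal E}'$ differs from $x$ in at least $h$ of them. Then
$\P({\mathcal E})\P({\mathcal E}')\le e^{-h^2/(4k)}$. We take one coordinate for each vertex of
$\bigcup V_i$, listing its edges to lower numbered vertices of $\bigcup V_i$. Let
$h=\zeta^{1/3}k$, and let ${\mathcal E}'$ be the event that no $G_\phi$ agrees with a good graph
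on a set of at least $k-h$ vertices. Then $\P({\mathcal E}')\le e^{\zeta k-\zeta^{2/3}k/4}\to0$.

So, with high probability, $\bigcup V_i$ contains a copy of a good graph with $o(k)$
vertices deleted. By \eqref{E_good2}, the deletion removes $o(rk)$ edges. By
\eqref{E_good2} again, and since $p\vartheta=\Omega(r)$, all but $o(k)$ of the remaining
vertices $j>a$ still have at least $r-\eps p\vartheta$ earlier neighbors. Let $X$ be a fixed
set of $\lceil2\eps\vartheta\rceil$ vertices outside $\bigcup V_i$. Its edges are independent of the
copy. With high probability, all but $o(k)$ vertices of the copy have at least $\eps p\vartheta$
neighbors in $X$.

Take as seeds $X$, the vertices $j\le a$ of the copy, and the $o(k)$ exceptional vertices.
The rest of the copy is then infected in increasing order. We have used
$(1+O(\eps))m_*$ seeds to infect at least $(1+\eps)\vartheta$ vertices, as required.

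\subsection{Upper bound for $r\ll\Lambda$}
In this case $r\ll\log n$, and so $\vartheta\gg\log n\ge\Lambda$ by assumption. Put
\[
\gamma=\log\frac{r}{4p\vartheta}=\frac\Lambda r+O(1).
\]
This is roughly the cost of an edge, and it tends to infinity. For $1\le s\le\nu$,
\begin{equation}\label{E_bin}
\P(\Bin(\nu,p)\ge s)\ge(e^{-2}\min\{1,\nu p/s\})^s.
\end{equation}
Indeed, we may assume that $p\le s/\nu$, and then use $\binom\nu s\ge(\nu/s)^s$ and
$1-p\ge e^{-2p}$.

Let $t_0=\lceil\eps r\vartheta/\Lambda\rceil\gg r$ and $t_{i+1}=\lceil(1+\eps)t_i\rceil$, stopping once
$t_i\ge(1+\eps)\vartheta$. There are $O(\log\Lambda)$ stages. Split $[n]$ into $O(\log\Lambda)$
{\it reservoirs} of nearly equal size. Each step below scans a new reservoir, one vertex
at a time, and examines only edges to reservoirs used earlier. These edges have not been
examined before. We start with a set $I$ of $t_0$ seeds in the first reservoir.

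At stage $i$ we have $|I|=t_i$. Write
\[
f(t_i)+\eps r=j_i\gamma+h_i,\qquad j_i\in\{0,1,\ldots\},\quad 0\le h_i<\gamma.
\]
By Lemma~\ref{L_J}(ii), $j_i=O(r(\log\gamma)/\gamma)=o(r)$.

First, we scan a reservoir for {\it candidates,} which are vertices with at least
$r-j_i-1$ neighbors in $I$. For $r\le t\le\vartheta$ and $r/2\le l\le r$, we have
\[
\P(\Bin(t,p)=l-1)\ge e^\gamma\,\P(\Bin(t,p)=l).
\]
Apply this and Lemma~\ref{L_J}(v) with $t=\min\{t_i,k\}$, noting that $f(k)=o(1)$. It
follows that a vertex is a candidate with probability at least
$(\vartheta/n)e^{\gamma-h_i+\eps r/2}$. Since $e^{\eps r/2}\gg\log\Lambda$, we find at least $2\nu_i$
candidates, where $\nu_i=\lceil\vartheta e^{\gamma-h_i}\rceil$, except with probability $e^{-\vartheta}$.

Second, we {\it recruit} $t_{i+1}-t_i\le\nu_i$ of the candidates. Let
$s_i=\lfloor\Lambda/(h_i+\eps r)\rfloor$, and note that $1\ll s_i\le\Lambda\le\nu_i$. We scan another reservoir.
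Whenever a vertex has $s_i$ neighbors among the candidates not yet recruited, we make it
a seed and recruit these neighbors (or as many of them as are still needed). At least
$\nu_i$ candidates are always available, and $\nu_ip\ge e^{-h_i}$. By \eqref{E_bin} and
$r\gg\log\Lambda$, each vertex is accepted with probability at least
\begin{equation}\label{E_accept}
e^{-s_i(h_i+\log\Lambda+2)}\ge(\vartheta/n)e^{\eps r/2}.
\end{equation}
At most $\vartheta$ seeds are needed, so the reservoir suffices, except with probability
$e^{-\vartheta}$. Each recruit now has at least $r-j_i$ neighbors among $I$ and the seeds. We
assign it a {\it debt} of $j_i$, and add it to $I$.

After the last stage, we pay off the debts. Let $D$ be the set of vertices with positive
debt, and $s=\lfloor(1-\eps)r\rfloor$. While $|D|\ge t_0$, we scan a final reservoir. Whenever a
vertex has $s$ neighbors in $D$, we make it a seed and lower their debts by one. By
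\eqref{E_bin}, this has probability at least
\[
e^{-s(\gamma+O(\log\gamma))}=e^{-(1-\eps+o(1))\Lambda},
\]
which exceeds the right side of \eqref{E_accept}. The total debt is $o(r\vartheta)$, so again
the reservoir suffices. Once $|D|<t_0$, we make the vertices of $D$ seeds.

By induction on the stages, the seeds infect all of $I$. Their number is at most
\begin{multline*}
2t_0+\sum_i\Big[1+(t_{i+1}-t_i)\Big(\frac1{s_i}+\frac{j_i}s\Big)\Big]\\
\le2t_0+O(\log\Lambda)+\frac{1+2\eps}{\Lambda}\sum_i(t_{i+1}-t_i)(f(t_i)+2\eps r).
\end{multline*}
By Lemma~\ref{L_J}(iv), this is $(1+O(\eps))r\vartheta/\Lambda=(1+O(\eps))m_*$. The procedure takes
polynomial time, and the proof is complete. \qed

\section{Proof of Theorem~\ref{T_large}}\label{S_large}

We may assume that $\rho$ converges. Write $\kappa=\kappa(\rho)$. Then
$\kappa^2=\Theta(\log(e/\rho))$, and $\kappa^2\sim2\log(1/\rho)$ if $\rho\to0$. Since $r\gg\kappa^2$ and
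$pg=\Theta((r\kappa)^{2/3})$,
\begin{equation}\label{E_scales}
g\ll\tau,\qquad\kappa^2\ll pg,\qquad g\log(en/g)\ll\min\{\tau\kappa^2,pg^2\}.
\end{equation}
For vectors indexed by a set $W\subset[n]$, put $\langle y,u\rangle=g^{-1}\sum_wy_wu_w$ and
$\|y\|^2=\langle y,y\rangle$. For $S$ disjoint from $W$, define $u(S)$ by
\[
u_w(S)=\frac{\deg(w,S)-p|S|}{pg},
\]
where $\deg(w,S)$ is the number of neighbors of $w$ in $S$.

Fix a large perfect square $M$, and let $k=\Theta(g)$ and $s\sim\tau$ be integers. A
{\it test} consists of a set $W$ of size $k$ and a vector $y$ on $W$, with entries in
$M^{-1}{\mathbb Z}\cap[-2,2]$ and $\|y\|\ge1/10$. There are $e^{O(g\log(en/g))}$ tests. The
{\it score} of $v\notin W$ is $X_v=\sum_wy_w(\1_{v\sim w}-p)$.

\begin{lem}\label{L_score}
With high probability, for all tests and all $S\subset[n]\setminus W$ of size $s$,
\[
\langle y,u(S)\rangle\le\|y\|/\sqrt3+1/M.
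\]
For any one given test, with high probability a set $S$ of $s$ highest scorers satisfies
$\langle y,u(S)\rangle\ge\|y\|/\sqrt3-1/M$.
\end{lem}

\begin{proof}
Fix a test. The scores are independent and identically distributed, with variance
$\sigma^2=p(1-p)g\|y\|^2\gg\kappa^2$. We have $\sum_{v\in S}X_v=pg^2\langle y,u(S)\rangle$ and, by
\eqref{E_g}, $\tau\kappa\sigma=pg^2\|y\|/\sqrt3$. Let $R$ be the sum of the $s$ largest values of
$X_v/\sigma$. By \eqref{E_scales} and a union bound, it suffices to show for each $\delta>0$
that, uniformly over tests,
\[
\P(R>(1+\delta)\tau\kappa)\le e^{-\Omega(\tau\kappa^2)},\qquad \P(R<(1-\delta)\tau\kappa)\to0.
\]

Suppose that $\rho\to0$. There are $e^{(1+o(1))\tau\kappa^2/2}$ sets $S$. By Bernstein's
inequality, for each of them $\sum_{v\in S}X_v/\sigma$ exceeds $(1+\delta)\tau\kappa$ with
probability at most $e^{-(1+\delta-o(1))^2\tau\kappa^2/2}$. This gives the first bound. For the
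second, we use Kolmogorov's exponential bounds for sums of independent, centered and
uniformly bounded terms (see \cite{P75}). These state that
$\log\P(X_v>x\sigma)\sim-x^2/2$ when $1\ll x\ll\sigma$. Hence
$\P(X_v>(1-\delta/2)\kappa\sigma)\gg\rho$, and with high probability at least $s$ scores are this
large.

Suppose now that $\rho\to\rho_0>0$, and let $\P(Z>z)=\rho_0$. By the central limit theorem,
$X_v/\sigma$ tends to $Z$ in distribution, uniformly over tests. Moreover,
$\E e^{|X_v|/\sigma}$ is bounded. The law of large numbers gives $R/(\tau\kappa)\to1$ in
probability. Also,
\[
R\le sz+\sum_{v\notin W}(X_v/\sigma-z)_+.
\]
The right side has mean $(1+o(1))\tau\kappa$. By Chernoff's method, it exceeds
$(1+\delta)\tau\kappa$ with probability $e^{-\Omega(n)}$.
\end{proof}

\subsection{Lower bound}
Let $k=\lfloor(1+\eps)g\rfloor$ and $s=\lfloor\tau\rfloor-k$. For a test, consider the sum of
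$\min\{y_w,y_{w'}\}$ over the edges $ww'$ inside $W$. It has variance $O(pg^2)$. By
Bernstein's inequality and \eqref{E_scales}, with high probability it is within $pg^2/M$
of its mean for all tests. We work on this event, and on that of Lemma~\ref{L_score}.

Suppose that $S$ is contagious and $|S|=s$. Let $w_1,\ldots,w_k$ be the first vertices
infected outside $S$, and let $e_i$ be the number of neighbors of $w_i$ among
$w_1,\ldots,w_{i-1}$. Then $u_{w_i}(S)\ge(pk-e_i)/(pg)$. Let $y_{w_i}$ be $(k-i)/g$, rounded
down to a multiple of $1/M$. This defines a test. As $y_{w_i}$ is non-increasing, the sum
above equals $\sum_iy_{w_i}e_i$, and its mean is $p\sum_iy_{w_i}(i-1)$. Therefore
\[
\frac{\|y\|}{\sqrt3}+\frac1M\ge\langle y,u(S)\rangle
\ge\frac1{g^2}\sum_iy_{w_i}(k-i+1)-\frac1M\ge\|y\|^2-\frac1M.
\]
However, $\|y\|^2=(1+\eps)^3/3+O(1/M)$, which is a contradiction for large $M$. Hence
$m(\Gnp,r)>\tau-(1+2\eps)g$ with high probability.

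\subsection{Upper bound}
Let $k=\lfloor g\rfloor$, $s=\lceil\tau-(1-\eps)g\rceil$ and $W=[k]$. Let $y_i$ be $(k-i)/g$, rounded
down as before, so that $\|y\|^2=1/3+O(1/M)$. Let $S$ consist of $s$ highest scorers,
and write $u=u(S)$. By Lemma~\ref{L_score}, with high probability
$\langle y,u\rangle\ge1/3-O(1/M)$.

We claim that the set $B=\{i:u_i<y_i-\eps/3\}$ is small. Put $\eta=M^{-1/2}$, and consider
the test $y'=y-\eta\1_B$. On the one hand,
\[
\langle y',u\rangle\ge\frac13-\eta\langle\1_B,y\rangle+\frac{\eta\eps|B|}{3g}-O(1/M).
\]
On the other hand, by the first part of Lemma~\ref{L_score},
\[
\langle y',u\rangle\le\frac{\|y'\|^2+1/3}{2}+\frac1M\le\frac13-\eta\langle\1_B,y\rangle+O(1/M).
\]
Hence $|B|\le\eps g$, if $M$ is large enough.

Let $B'$ be the set of $i\in W$ with fewer than $p(i-1)-\eps pg/3$ neighbors in $[i-1]$.
Since $pg\to\infty$, Chebyshev's inequality gives $\E|B'|=o(g)$. Any $i\in W$ outside
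$B\cup B'$ has at least
\[
ps+pg\,y_i+p(i-1)-2\eps pg/3\ge p(s+k-1)-pg(2\eps/3+1/M)\ge r
\]
neighbors in $S\cup[i-1]$. Thus $S\cup B\cup B'$ infects $S\cup W$, which has size at least
$\tau+\eps g/2$. Now apply Lemma~\ref{L_closed}(a) or (b), noting that $g=\Theta(nd^{-1/3})$ in
case (a). Fewer than $n/d^4=o(g)$ vertices remain healthy, and we add them as seeds. This
produces, in polynomial time, a contagious set of size at most $\tau-(1-3\eps)g$. \qed

\section{Proof of Theorem~\ref{T_hard}}\label{S_hard}

We prove a general statement: an algorithm that finds a pattern with few expected copies
in the random graph can be used to find planted cliques.

\begin{thm}\label{T_red}
Let $n=\lceil N\log^4N\rceil$, and let $k=O(\log n)$ satisfy $2^k\gg N$ and $k\le K$. Let $\F$ be a
family of graphs on $[k]$ that is closed under isomorphism, and let
\[
\mu=\binom nk|\F|\,2^{-\binom k2}
\]
be the expected number of sets in $\G_{n,1/2}$ that induce a member of $\F$. Suppose that
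an algorithm $\A$ runs in time ${\mathsf T}$ and finds such a set with probability at least
$1/2$. Then the planted clique problem can be solved in time $\mu{\mathsf T}N^{O(1)}$.
\end{thm}

\begin{proof}
We may assume that $\A$ always returns a set of size $k$. Let $\pi$ be the law of the graph
induced on its output, when the input is $\G_{n,1/2}$ and the output is labeled by $[k]$ in
a uniformly random way. We can sample from $\pi$ by running $\A$. Also, $\pi$ is invariant
under relabeling, and $\pi(\F)\ge1/2$.

Condition on the position of the planted clique in $[N]$. Let $C$ be its $k$ lowest numbered
vertices, and $N'=\max C$. The graph $\Gamma$ induced on $[N']$ is complete on $C$, and its
other pairs are independent fair coins. We cycle through all possible values of $N'$, so
may assume that it is known. Since $N2^{-k}\to0$, with high probability $C$ and its common
neighbors in $[N]$ form the planted clique. It therefore suffices to produce a list of sets
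that includes $C$, and to test each of them in this way.

The list is produced by repeating the following {\it trial} independently.
\begin{enumerate}
\item Sample $F$ from $\pi$, and a uniformly random map $\chi:[N']\to[k]$.
\item In $\Gamma$, flip each pair $vw$ for which $\chi(v)\ne\chi(w)$ and $\chi(v)\chi(w)$ is not an
edge of $F$. Call the result $\Gamma'$.
\item Place $\Gamma'$ in $[n]$ by a uniformly random injection $\iota$, and fill all other pairs
with fair coins. Call the result $G$.
\item Output $\iota^{-1}(\A(G))$.
\end{enumerate}
The map $\chi$ is a bijection on $C$ with probability $k!/k^k\ge e^{-k}$. Condition on this
event, and use $\chi$ to regard $F$ as a graph on $C$. Then $\Gamma'=(F,\xi)$, where $\xi$
records the pairs of $[N']$ that are not inside $C$. The law of $(F,\xi)$ is $\pi\otimes\lambda$,
where $\lambda$ is uniform. Let $q(F,\xi)$ be the probability that steps (3) and (4) output
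$C$, given $\Gamma'=(F,\xi)$.

To estimate $q$, consider a different experiment, in which nothing is planted. Sample $G$
from $\G_{n,1/2}$ and let $T=\A(G)$. Choose $\iota:[N']\to[n]$ uniformly among the injections
with $\iota(C)=T$. Let $(F,\xi)$ be the graph that $G$ induces through $\iota$, and let $\Q$ be its
law. The marginal law of $F$ is $\pi$. For each $T$, the injections with $\iota(C)=T$ form a
proportion $1/\binom nk$ of all injections. Summing over $\iota$, we obtain
\begin{equation}\label{E_change}
\Q(F,\xi)=\binom nk2^{-\binom k2}\lambda(\xi)\,q(F,\xi)=\frac{\mu}{|\F|}\lambda(\xi)\,q(F,\xi).
\end{equation}

We claim that $\Q$ is close to $\pi\otimes\lambda$. For a family $x_E=(x_e)_{e\in E}$ of random bits,
call $|E|\log2-H(x_E)$ its {\it deficit,} where $H$ is the entropy. By the chain rule, the
deficit of a subfamily $x_{E'}$ is at most
\[
\sum_{e\in E'}[\log2-H(x_e\mid x_{e'},\,e'\in E,\,e'<e)],
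\]
with equality if $E'=E$. Suppose that $E'$ is chosen independently of $x_E$, and contains
each $e$ with probability at most $\theta$. Then the expected deficit of $x_{E'}$ is at most
$\theta$ times that of $x_E$. (This is Shearer's inequality.)

Apply this conditionally on $T$ and $G[T]$, to the pairs of $G$ that are not inside $T$. Since
$G$ is uniform and $H(T,G[T])\le\log\binom nk+\binom k2\log2$, their average deficit is at most
$\log\binom nk$. Given $T$, the map $\iota$ is independent of $G$. Each of these pairs has an
endpoint outside $T$, and so lies in the image of $\iota$ with probability at most $N/(n-k)$.
By convexity, the relative entropy of $\Q$ with respect to $\pi\otimes\lambda$ is at most
\[
\frac N{n-k}\log\binom nk=O(1/\log^2N).
\]
The claim follows by Pinsker's inequality.

Consequently, $\Q(F,\xi)\ge\pi(F)\lambda(\xi)/2$ outside a set of $(\pi\otimes\lambda)$-measure $o(1)$.
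Outside this set, \eqref{E_change} gives
\begin{equation}\label{E_qbound}
q(F,\xi)\ge\frac{\pi(F)|\F|}{2\mu}.
\end{equation}
We return to the trial. By Markov's inequality, with high probability $\Gamma$ is such that
\eqref{E_qbound} fails with conditional probability at most $1/8$, over the choice of $F$
and $\chi$. Since $\pi(\F)\ge1/2$, we have $\pi(F)|\F|\ge1/4$ with probability at least $1/4$.
For such a $\Gamma$, each trial thus outputs $C$ with probability at least $e^{-k}/(64\mu)$.
As $e^k=N^{O(1)}$, with high probability $\mu N^{O(1)}$ trials suffice.
\end{proof}

We now deduce Theorem~\ref{T_hard}. Let $p=1/2$ and $r=\lceil c\log n\rceil$, so that
$\Lambda\le\log n\le r/12$. A direct calculation gives
\begin{gather*}
J(3r/2)=(\log2-\tfrac32\log\tfrac32)\,r>r/12,\\
\int_r^{3r/2}J=(\tfrac14+\tfrac12\log2-\tfrac98\log\tfrac32)\,r^2>r^2/8.
\end{gather*}
Hence $\vartheta>3r/2$, and $\int_r^\vartheta f>r^2/8-r\Lambda/2\ge r\Lambda$. It follows that $m_*>r$, so
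there is equality in \eqref{E_f}.

Put $k=\lfloor\vartheta\rfloor$, and note that $r\le k\le2r$. Given the contagious set found by the
algorithm, list all vertices in order of infection, seeds first, and return the first $k$. By
Theorem~\ref{T_size}, with probability at least $1/2$ these induce a graph with a contagious
set of size $a$, for a deterministic $a$ with $r\le a\le k$ and $a\le(1+\delta+o(1))m_*$. Let
$\F$ be the family of such graphs. By Lemma~\ref{L_first} and \eqref{E_f},
\[
\log\mu\le\int_{m_*}^aJ(t)\,dt+o(r^2)\le(2\delta+o(1))r^2,
\]
since $m_*\le2r$ and $0\le J\le r\log2$. Therefore $\mu\le n^{(2c^2\delta+o(1))\log n}$, and the
result follows by Theorem~\ref{T_red}. \qed

\appendix

\section{Technical results}

\subsection{Shape of $J$}\label{A_J}

\begin{proof}[Proof of Lemma~\ref{L_J}]
The second term in the definition of $J$ lies in $[-r,0]$. Hence
\begin{equation}\label{E_Jbounds}
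r\log(\tau/t)-r\le J(t)\le r\log(\tau/t).
\end{equation}
Also, $J(\tau)=0$ and
\begin{equation}\label{E_Jprime}
-J'(t)=\log\frac{1-p}{1-r/t}\ge\frac rt-p\ge0.
\end{equation}
By definition $J(\vartheta)\le\Lambda$, with equality if $\vartheta>r$. So \eqref{E_Jbounds} gives the
bounds on $\log(\tau/\vartheta)$ in (i), and also (ii). Since $\Lambda=\log(d/r)+\log(\tau/\vartheta)$ and
$r\to\infty$, we obtain $\Lambda\sim\log(d/r)$.

For (iii), let $r=O(\Lambda)$. The claim is clear if $m_*\ge\vartheta/4$. Otherwise $\vartheta>r$, and
\eqref{E_Jprime} gives $f(\vartheta/2)\ge r(\log2-1/2)$. Then
$m_*\Lambda\ge\int_{\vartheta/4}^{\vartheta/2}f=\Omega(r\vartheta)$. Next, let $r\gg\Lambda$. Integrating
\eqref{E_Jprime} gives $J(x\tau)\ge r(x-1-\log x)$. Thus $J(\vartheta)=o(r)$ forces $\vartheta\sim\tau$,
and then \eqref{E_mstar} forces $m_*\sim\tau$.

In (iv) we have $p\vartheta\ll r$ by (i), and $t\gg r$. Hence $-J'(t)\sim r/t$, which gives the
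estimate for $f$. It follows that $\int_a^\vartheta f\sim r\vartheta$ whenever $a=\Theta(r\vartheta/\Lambda)$, and
so $m_*\sim r\vartheta/\Lambda$.

Finally, $\P(\Bin(t,p)=r)=e^{-J(t)}\P(\Bin(t,r/t)=r)$, and the last probability is at least
$1/(3\sqrt r)$ by Stirling's formula.
\end{proof}

\subsection{Completing the infection}\label{A_closed}

\begin{proof}[Proof of Lemma~\ref{L_closed}]
Call a set {\it closed} if every vertex outside it has fewer than $r$ neighbors in it. The
eventually infected set is closed. We show that the expected number of closed sets of size
$t\in[t_*,n-n/d^4]$ tends to $0$. Put $u=n-t$.

Consider case (a), or case (b) with $t\ge n/100$. Fewer than $ru$ edges leave a closed set,
whereas the expected number is $ptu$. By Chernoff's bound, the expected number of closed sets
of size $t$ is at most
\[
\Big[\frac{en}u\exp\Big(-\frac{p(t-\tau)^2}{2n}\Big)\Big]^u.
\]
If $t-\tau\ge\eta n$, for a small constant $\eta$, the exponent is of order $d$, while
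$n/u\le d^4$. Otherwise we are in case (a), the exponent is at least $d^{1/5}/2$ in absolute
value, and $n/u=O(1)$. Either way the bracket is $o(1)$, and hence so is the sum over $u\ge1$.

For $\tau\le t\le n/100$, we have $\P(\Bin(t,p)\ge r)\ge1/2$, since the mean is at least the
integer $r$. The expected number of closed sets is then at most
$\binom nt2^{-(n-t)}=e^{-\Omega(n)}$. This proves (a) and (b).

For (c), it remains to treat $(1+\eps)\vartheta\le t\le\tau$. By \eqref{E_Jprime},
\[
(tJ'(t))'=\log(1-r/t)+\frac r{t-r}-\log(1-p)\ge0,
\]
so $J$ is a convex function of $\log t$. By Lemma~\ref{L_J}(i) and $r=O(\Lambda)$, there is a
constant $b>0$ such that
\[
J(t)\le\Lambda\Big(1-\frac{\log(t/\vartheta)}{\log(\tau/\vartheta)}\Big)\le\Lambda-br\log(t/\vartheta).
\]
By Lemma~\ref{L_J}(v) and $r\gg\log\Lambda$, it follows that
\[
n\,\P(\Bin(t,p)\ge r)\ge\frac{t(1+\eps)^{br-1}}{3\sqrt r}\gg t\Lambda.
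\]
There are at most $e^{t(\Lambda+1)}$ sets of size $t$. So the expected number of closed ones is at
most $e^{-t}$, and the sum over $t\ge\vartheta$ tends to $0$.
\end{proof}

\subsection{Proofs of the applications}\label{A_app}

\begin{proof}[Proof of Corollary~\ref{C_maj}]
Let $B$ be the set of vertices whose degree differs from $d$ by more than $d^{3/5}$. By
Chernoff's bound, $|B|=o(nd^{-1/3})$ with high probability. Outside $B$, the majority
threshold lies between $r_-=\lfloor d/2-d^{3/5}\rfloor$ and $r_+=\lceil d/2+d^{3/5}\rceil$. Adding $B$
to the seeds, we see that the minimal size lies between $m(\Gnp,r_-)-|B|$ and
$m(\Gnp,r_+)+|B|$. Now apply Theorem~\ref{T_large}, noting that
$r_\pm/p=n/2+o(nd^{-1/3})$ and $\kappa(1/2)^2=2/\pi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C_karp}]
Apply Theorem~\ref{T_red} with $\F=\{K_k\}$, so that $\mu=\binom nk2^{-\binom k2}$. For
$k=\lceil\alpha\log_2n\rceil$, we have $\mu=n^{(\alpha(2-\alpha)/2+o(1))\log_2n}$. For the second
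statement, let $k+1$ be the largest clique size whose expected count is at least $1$. With high
probability $\G_{n,1/2}$ has a clique of size $k$ \cite{BE76}. Near $2\log_2n$, consecutive
expected counts have ratio $n^{1+o(1)}$, and so $\mu\le n^{2+o(1)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P_reg}]
Let $b=\lfloor\gamma n\rfloor$, where $\gamma>0$ is a small constant. In the configuration model, the
expected number of sets of size $b$ that span at least $3b/2$ edges is at most
\[
\binom nb2^{\Delta b}(2\gamma)^{3b/2}\le O(\sqrt\gamma)^b=o(1).
\]
The graph is simple with probability bounded away from $0$. So, with high probability, $G$ has
no such set.

Take a contagious set of size $m$, and list the vertices in order of infection, seeds first. Let
$B$ consist of the last $b$ vertices. If $B$ contains a seed, then $m\ge(1-\gamma)n$ and we are
done. Otherwise, count each edge at its later endpoint. Every edge that meets $B$ is counted
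in $B$, and there are at least $(\Delta-3/2)b$ such edges. Therefore
\[
\Delta n/2\ge r(n-m-b)+(\Delta-3/2)b\ge r(n-m)+b/2.
\]
The result follows, with $\eta=\gamma/(3r)$.
\end{proof}

\end{document}
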